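\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{The Strong Converse Property of Memoryless\\ Multiterminal Channels: Multiple Access,\\ Interference and Edge Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

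\begin{abstract}
Outage bounds for mixed channels presuppose that every memoryless component has the strong converse property. We ask which
multiterminal channels have it. Under a moment condition on the information density, every multiple-access channel (MAC) has it,
in exponential form, for arbitrary alphabets, additive costs and any pattern of shared messages. The proof replaces wringing by a
count of combinatorial boxes. It also gives the $\varepsilon$-capacity region of mixtures of such channels, among them the
quasi-static MIMO fading MAC. Under the same condition, the two-user interference channel need not have the property: for every
$0<\varepsilon\le1/4$ we construct a stationary memoryless one, with countable inputs and bounded densities, whose
$\varepsilon$-sum capacity exceeds its sum capacity by a factor arbitrarily close to $1/(1-\varepsilon)$. For finite-alphabet
networks, Kosut and Kliewer conjectured that the strong converse is equivalent to their very weak edge removal property. We prove
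this for all simulable networks, a class that contains all strongly connected networks and all networks with independent noise at
the nodes. For every finite-alphabet network, $O(\log n)$ bits of coordination remove any fixed error probability. Whether
finite-alphabet interference channels have the strong converse property is not decided here.
\end{abstract}

\begin{IEEEkeywords}
Strong converse, $\varepsilon$-capacity region, multiple-access channel, interference channel, mixed channel, edge removal.
\end{IEEEkeywords}

%% ====================================================================
\section{Introduction}
\subsection{Motivation}

The $\varepsilon$-capacity of a mixed channel depends on $\varepsilon$ because the component in force is random. An outage formula
attributes all of this dependence to the mixture: each component either supports the rates or fails with probability tending to
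one. The second alternative is the \emph{strong converse property} of a memoryless channel.

Han and Yagi \cite[Sec.~VI-C]{HY2} identify this property as the hypothesis that makes the outage region an outer bound for a mixed
multiple-access channel (MAC). They obtain it model by model, from Ahlswede's wringing technique for finite alphabets
\cite[Lemma~13]{HY2} and from a separate argument for Gaussian noise \cite{HY3}. They also explain that wringing produces a different
input for each component, so that it does not give the $\varepsilon$-capacity region without channel state information (CSI).

Behind this lies a more basic question. For one sender and one receiver, memorylessness and a moment condition imply the strong
converse. For which multiterminal channels is this still so, and what does the property amount to for a general network?

\subsection{One receiver, two receivers, and general networks}

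Table~\ref{tab:summary} lists our answers.
\begin{itemize}
\item \emph{One receiver} (Theorem~\ref{thm:sc}). Every memoryless MAC satisfying the moment condition of
Definition~\ref{def:regular} has an exponential strong converse. The alphabets are arbitrary, and each encoder may know any
subset of the messages.
\item \emph{Mixtures} (Theorem~\ref{thm:mixed}). The same proof yields one input for many channels at once, and hence the
$\varepsilon$-capacity region of their mixtures. The open problem of \cite{HY2} is the special case of finite alphabets and
private messages.
\item \emph{Two receivers} (Theorem~\ref{thm:ic}). The strong converse fails for a two-user interference channel that satisfies the
moment condition in its strongest form. There is no memory, feedback, relay or cost constraint.
\item \emph{General networks} (Theorem~\ref{thm:boost}, Corollary~\ref{cor:kk}). In a simulable finite-alphabet network, a rate
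that is achieved with any fixed positive probability is achieved reliably once a coordinator broadcasts a bounded number of bits.
This proves the conjecture of Kosut and Kliewer \cite[Fig.~1]{KK19} for these networks.
\end{itemize}
Two limitations should be stated at once. The channel of Theorem~\ref{thm:ic} has infinite alphabets. For networks that are not
simulable we need $O(\log n)$ bits, which falls short of the conjecture.

\begin{table}[t]
\centering
\caption{Summary of results.}
\label{tab:summary}
\small
\begin{tabular}{lll}
\toprule
Channel & Alphabets & Result\\
\midrule
Regular MAC, any message sets & arbitrary & exponential strong converse (Thm.~\ref{thm:sc})\\
Tame mixture of such MACs & arbitrary & single-letter $\varepsilon$-capacity region (Thm.~\ref{thm:mixed})\\
Two-user interference channel & infinite, bounded densities & strong converse can fail (Thm.~\ref{thm:ic})\\
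Simulable network & finite & strong converse $\Leftrightarrow$ very weak edge removal (Cor.~\ref{cor:kk})\\
Any network & finite & $O(\log n)$ bits remove a fixed error (Thm.~\ref{thm:boost})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}

The strong converse for the two-user discrete MAC is due to Dueck \cite{Dueck81} and Ahlswede \cite{Ahl82}, and for the Gaussian MAC to
Fong and Tan \cite{FT16}. Kosut \cite{Kos22} obtained a remainder of order $n^{-1/2}$ for two users, under regularity conditions that
cover both cases, and Tan \cite{Tan26a}, \cite{Tan26b} obtained matching second-order converses in the Gaussian case. These results
are sharper than ours in $n$ and concern private messages. The capacity region with arbitrary message sets is due to Han
\cite{Han79}, who extended Slepian and Wolf \cite{SW73}. We know of no earlier strong converse for that model in general. Mixed MACs
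are studied in \cite{HY1}, \cite{HY2}.

For networks, the strong converse is known when the cut-set bound is tight \cite{FT19}, for broadcast channels, and for interference
channels with strong interference \cite{KK19}. Kosut and Kliewer \cite{KK19} proved that the exponential strong converse is
equivalent to the removability of an edge of $o(n)$ bits. They proved the corresponding statement for the ordinary strong
converse in two cases, deterministic networks and networks of independent point-to-point links. Both are simulable.

\subsection{Method}

A code with error probability below one succeeds on a dense set of message tuples. Such a set need not contain a large product set,
but it contains many small ones, by the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54} and Erd\H{o}s \cite{Erd64}. A
small product set defines an exactly independent single-letter input, much as in the inflation technique of causal inference
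\cite{NW20}. We test each of its points against an output distribution built from the other points, using the R\'enyi converse of
\cite{Ari73}, \cite{PV10}.

The interference channel of Section~\ref{sec:ic} is designed so that small product sets are of no use. Its converse uses Sato's
freedom to couple the two outputs \cite{Sat77}.

For networks we apply Marton's coupling \cite{Mar86}, in the causal form of \cite{KK19}, to long blocks instead of single symbols.
The few rejected blocks are redrawn by rejection sampling from shared randomness \cite{HJMR10} combined with interactive coding
\cite{RS94}, or by the splitting method of rare-event simulation \cite{KH51}.

\subsection{Organization}

Section~\ref{sec:prelim} introduces the MAC and two tools. Section~\ref{sec:sc} proves the strong converse, and Section~\ref{sec:mixed}
treats mixtures. Sections~\ref{sec:ic} and \ref{sec:net}, on interference channels and networks, can be read independently.
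Section~\ref{sec:conc} concludes. Technical proofs are in the appendices.

%% ====================================================================
\section{General MAC and Basic Tools}\label{sec:prelim}
\subsection{Notation}

Logarithms are natural. For $\cS\subseteq[1:L]$ we write $R_\cS\equiv\sum_{l\in\cS}R_l$, $M_\cS\equiv\prod_{l\in\cS}M_l$ and
$U_\cS\equiv(U_l)_{l\in\cS}$. The vector $(R-\gamma)^+$ has components $\max\{R_l-\gamma,0\}$. The R\'enyi divergence
$D_{1+\beta}(P\|Q)\equiv\frac1\beta\log\int(dP/dQ)^{1+\beta}dQ$ is nondecreasing in $\beta>0$ and additive on products. By H\"older's
inequality, every event $\cD$ satisfies
\begin{equation}\label{eq:holder}
P(\cD)^{1+1/\beta}\le Q(\cD)\exp D_{1+\beta}(P\|Q).
\end{equation}

\subsection{Coding system}

There are $L$ independent messages, the $l$th uniform on $[1:M_l]$, and $K$ encoders. Encoder $k$ knows the messages with indices in
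$A_k\subseteq[1:L]$. It sends a word in $\cX_k^n$, where $\cX_k$ is an arbitrary set, and each of its words satisfies
$\sum_tc_k(x_{k,t})\le n\Gamma_k$. We assume $c_k\ge0$ and $\Gamma_k>\inf c_k$, and put $c(x)\equiv\sum_kc_k(x_k)$ and
$\bar\Gamma\equiv\sum_k\Gamma_k$.

The channel is stationary and memoryless, with output law $W(\cdot\mid x)$ on a standard Borel space $\cZ$. The receiver decodes all
messages, with average error probability $\varepsilon_n$. The $\varepsilon$-capacity region is the closure of the set of
$R\in\R_+^L$ for which there are codes with $\liminf\frac1n\log M_l\ge R_l$ for all $l$ and $\limsup\varepsilon_n\le\varepsilon$.

A \emph{single-letter input} $\pi\in\cP_\Gamma$ consists of finite-valued $T,U_1,\ldots,U_L$, with the $U_l$ conditionally independent
given $T$, and inputs $X_k=f_k(T,U_{A_k})$ with $\E c_k(X_k)\le\Gamma_k$. Put
\begin{gather*}
I^{(\cS)}(\pi,W)\equiv I(U_\cS;Z\mid U_{\cS^c}T),\qquad
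\Lambda(\pi,W)\equiv\bigl\{R\in\R^L_+:R_\cS\le I^{(\cS)}(\pi,W)\mbox{ for all }\cS\bigr\},\\
C_\Gamma(W)\equiv\Cl\Bigl(\bigcup_{\pi\in\cP_\Gamma}\Lambda(\pi,W)\Bigr).
\end{gather*}
For $A_k=\{k\}$ this is the usual capacity region. Since $I^{(\cS)}$ is nonnegative and nondecreasing in $\cS$, every $R\in\R_+^L$
satisfies (cf.\ \cite[Lemma~8]{HY2})
\begin{equation}\label{eq:pos}
R_\cS\le I^{(\cS)}(\pi,W)+\gamma\mbox{ for all }\cS\quad\Longrightarrow\quad(R-\gamma)^+\in\Lambda(\pi,W).
\end{equation}

\begin{definition}\label{def:regular}
Let $0<\alpha\le1$ and $B:(0,\infty)\to(0,\infty)$. The channel $W$ is \emph{$(\alpha,B)$-regular} if there is a probability measure
$Q$ on $\cZ$ with
\[
D_{1+\alpha}\bigl(W(\cdot\mid x)\,\|\,Q\bigr)\le B(\eta)+\eta\,c(x)\qquad\mbox{for all }x\mbox{ and all }\eta>0.
\]
It is \emph{regular} if this holds for some $(\alpha,B)$.
\end{definition}

\begin{remark}[Examples]\label{rem:regular}
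A channel with uniformly bounded densities $dW(\cdot\mid x)/dQ$ is regular. This covers every finite output alphabet. Next let
$Z=Hx+N\in\R^r$ with standard Gaussian $N$ and $c(x)=|x|^2$, and let $Q$ have density proportional to $(1+|z|^2)^{-r}$. Since
$1+|z|^2\le2(1+|Hx|^2)(1+|z-Hx|^2)$, the density of $W(\cdot\mid x)$ with respect to $Q$ is at most
$C_r(1+\|H\|^2)^r(1+c(x))^r$. So the Gaussian MIMO MAC is regular, uniformly for bounded $\|H\|$. The same bound covers i.i.d.\ fading
with a finite moment of some positive order, whether the receiver knows the fading or, by data processing, not.
\end{remark}

\subsection{Two elementary tools}

The proofs of both lemmas are in Appendix~\ref{app:tools}.

A \emph{random box} of side $s$ is obtained by drawing independent uniform samples $m_{l,1},\ldots,m_{l,s}$ from $[1:M_l]$ for each $l$.
Its points are the message tuples $m(u)\equiv(m_{1,u_1},\ldots,m_{L,u_L})$, $u\in[1:s]^L$.

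\begin{lemma}[Counting boxes]\label{lem:box}
If $\lambda\ge0$ is a function of the message tuple with mean $\delta$, then $\E\prod_u\lambda(m(u))\ge\delta^{s^L}$.
\end{lemma}

For an array of input letters $x(u)$, $u\in[1:s]^L$, a nonempty $\cS$ and $0<\xi<1$, define
\begin{equation}\label{eq:loo}
Q_{u,\cS}\equiv\xi Q+\frac{1-\xi}{(s-1)^{|\cS|}}\sum_vW(\cdot\mid x(v)),
\end{equation}
where $v$ runs over the points with $v_l\ne u_l$ for every $l\in\cS$ and $v_l=u_l$ for every $l\notin\cS$.

\begin{lemma}[Leaving one point out]\label{lem:loo}
Given $\alpha$, $B$, $L$ and $\eta>0$, there are $s\ge2$, $\xi$ and $\beta>0$ such that, for every $(\alpha,B)$-regular $W$, every array
and every nonempty $\cS$,
\[
\E\,D_{1+\beta}\bigl(W(\cdot\mid x(U))\,\|\,Q_{U,\cS}\bigr)\le I(U_\cS;Z\mid U_{\cS^c})+3\eta\bigl(1+\E c(x(U))\bigr).
\]
Here $U$ is uniform on $[1:s]^L$ and $Z$ is the output due to $x(U)$.
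\end{lemma}

%% ====================================================================
\section{Strong Converse for Memoryless MACs}\label{sec:sc}

\begin{theorem}[Exponential strong converse]\label{thm:sc}
Let $W$ be regular. Its $\varepsilon$-capacity region is $C_\Gamma(W)$ for every $0\le\varepsilon<1$. For each
$R\in\R_+^L\setminus C_\Gamma(W)$ there is $E>0$ such that every sequence of codes with $\liminf\frac1n\log M_l\ge R_l$ for all $l$ has
$1-\varepsilon_n\le e^{-nE}$ for all large $n$.
\end{theorem}

The theorem follows from a bound that holds at every blocklength, for several channels at once.

\begin{proposition}[One input for several channels]\label{prop:core}
Given $\alpha,B,L,\bar\Gamma,J$ and $\gamma>0$, there is $\kappa$ with the following property. Let the same encoders of blocklength
$n$ be used on at most $J$ channels $W_j$, each $(\alpha,B)$-regular and each with its own decoder. Let $\lambda_j(m)$ be the
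probability that the tuple $m$ is decoded correctly on $W_j$, and let $\delta>0$ be the mean of $\min_j\lambda_j(m)$. Then there is
$\pi\in\cP_\Gamma$ such that, for all $j$ and $\cS$,
\begin{equation}\label{eq:core}
\log M_\cS\le n\bigl(I^{(\cS)}(\pi,W_j)+\gamma\bigr)+\kappa\Bigl(1+\log\frac1\delta\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Take $s,\xi,\beta$ from Lemma~\ref{lem:loo} with $3\eta(1+\bar\Gamma)=\gamma$. Let $x_t(m)$ be the tuple of letters sent at time $t$, and
let $\cD^j_m$ be the decoding regions. Draw a random box of side $s$.

\emph{Step 1 (Reference measures).} Let $Q^n_{u,\cS,j}$ be the product over $t$ of the measures \eqref{eq:loo} for the channel $W_j$ and the
array $v\mapsto x_t(m(v))$. It does not depend on the samples $m_{l,u_l}$, $l\in\cS$. When only these samples vary, $\cD^j_{m(u)}$ runs
uniformly over $M_\cS$ disjoint sets. Hence
\[
G\equiv\sum_{u,\cS,j}M_\cS\,Q^n_{u,\cS,j}\bigl(\cD^j_{m(u)}\bigr)\qquad\mbox{satisfies}\qquad\E G\le N_0\equiv J(2s)^L.
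\]

\emph{Step 2 (Choice of the box).} Put $p\equiv\delta^{s^L}$. By Lemma~\ref{lem:box}, the variable $\prod_u\min_j\lambda_j(m(u))\in[0,1]$ has mean
at least $p$, so it is at least $p/2$ with probability at least $p/2$. By Markov's inequality, $\Pr\{G>2N_0/p\}<p/2$. We may therefore
fix a box with $G\le2N_0/p$ and $\lambda_j(m(u))\ge p/2$ for all $u$ and $j$.

\emph{Step 3 (Single-letter bound).} For this box, \eqref{eq:holder} gives, for all $u$, $\cS$ and $j$,
\[
\log M_\cS\le D_{1+\beta}\bigl(W^n_j(\cdot\mid x^n(m(u)))\,\|\,Q^n_{u,\cS,j}\bigr)+\log\frac{2N_0}p+\Bigl(1+\frac1\beta\Bigr)\log\frac2p.
\]
Let $T$ be uniform on $[1:n]$, let $U$ be independent of $T$ and uniform on $[1:s]^L$, and put $X\equiv x_T(m(U))$. The $k$th letter of $X$
depends only on $(T,U_{A_k})$, and its mean cost is at most $\Gamma_k$. This defines $\pi\in\cP_\Gamma$. Average the last inequality
over $u$ and apply Lemma~\ref{lem:loo} at each $t$ to obtain \eqref{eq:core}.
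\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Choose $\gamma>0$ with $(R-3\gamma)^+\notin C_\Gamma(W)$, take $\kappa$ for $J=1$, and put $E\equiv\gamma/\kappa$. If $1-\varepsilon_n>e^{-nE}$
for a sufficiently large $n$, then \eqref{eq:core} gives $R_\cS\le I^{(\cS)}(\pi,W)+3\gamma$ for all $\cS$. This contradicts \eqref{eq:pos}.
The achievability of $C_\Gamma(W)$ is the direct part of Theorem~\ref{thm:mixed} with one component.
\end{proof}

%% ====================================================================
\section{$\varepsilon$-Capacity Region of Mixed MACs}\label{sec:mixed}

Let $\theta$ be drawn once from a probability space $(\Theta,w)$, and let $W_\theta$ be used for the whole block. We assume that
$\theta\mapsto W_\theta(F\mid x)$ is measurable for all $F$ and $x$. The encoders do not know $\theta$. As in \cite{HY2}, put
\[
\cI_\Gamma(\varepsilon)\equiv\Cl\Bigl(\bigcup_{\pi\in\cP_\Gamma}\bigl\{R\in\R_+^L:w\{\theta:R\notin\Lambda(\pi,W_\theta)\}\le\varepsilon\bigr\}\Bigr).
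\]

\begin{definition}\label{def:tame}
The mixture is \emph{tame} if, for every $\gamma>0$, $\Theta$ has a countable measurable partition such that, within each cell, the
components are regular with a common $(\alpha,B)$ and each $I^{(\cS)}(\pi,W_\theta)$, $\pi\in\cP_\Gamma$, varies by at most $\gamma$.
\end{definition}

\begin{remark}[Examples]
With finite alphabets every mixture is tame, with finite partitions, because entropy on $\cZ$ is uniformly continuous. The
quasi-static MIMO MAC $Z=HX+N\in\R^r$ is tame for every law of $H$. To see this, put $V\equiv(U_{\cS^c},T)$ and write $H'X+N$ as the sum
of $HX+\sqrt{1-\tau}N_1$ and $(H'-H)X+\sqrt\tau N_2$, with independent standard Gaussian $N_1,N_2$. This gives
\[
I(X;H'X+N\mid V)\le I(X;HX+N\mid V)+\frac r2\log\frac1{1-\tau}+\frac{\|H'-H\|^2\bar\Gamma}{2\tau}\qquad(0<\tau<1).
\]
Together with Remark~\ref{rem:regular}, this shows that a partition into small cubes will do.
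\end{remark}

\begin{theorem}[Mixed MACs]\label{thm:mixed}
For a tame mixture and every $0\le\varepsilon<1$, the $\varepsilon$-capacity region, with or without CSI at the receiver, is
$\bigcap_{\varepsilon'>\varepsilon}\cI_\Gamma(\varepsilon')$. If the partitions in Definition~\ref{def:tame} can be taken finite, it is
$\cI_\Gamma(\varepsilon)$.
\end{theorem}

\subsection{Proof of the converse part}

Let $R$ be achieved with $\limsup\varepsilon_n\le\varepsilon$ by decoders that know $\theta$. Let $\lambda_\theta(m)$ be the probability of
correct decoding. Fix $\gamma>0$, a corresponding partition, and $0<\eta<(1-\varepsilon)/4$. Choose cells $\Theta_1,\ldots,\Theta_J$ of
positive weight and total weight at least $1-\eta$.

\emph{Step 1 (A common set of cells).} Let $\cJ(m)$ be the set of $j$ for which the average of $\lambda_\theta(m)$ over $\Theta_j$ is at least
$\eta$. Write $w(\cJ)\equiv\sum_{j\in\cJ}w(\Theta_j)$. Then $1-\varepsilon_n\le\E\,w(\cJ(m))+2\eta$, so that
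$\E\,w(\cJ(m))\ge1-\varepsilon-3\eta$ for large $n$. Hence $w(\cJ(m))\ge1-\varepsilon-4\eta$ with probability at least $\eta$. Some set
$\cJ$ therefore satisfies
\begin{equation}\label{eq:cells}
w(\cJ)\ge1-\varepsilon-4\eta,\qquad\Pr\{\cJ(m)=\cJ\}\ge\eta2^{-J}.
\end{equation}

\emph{Step 2 (Representatives).} Draw $\theta_j$ from $w(\cdot\mid\Theta_j)$, independently for $j\in\cJ$. By \eqref{eq:cells}, the mean of
$\prod_{j\in\cJ}\lambda_{\theta_j}(m)$ is at least $\eta^{J+1}2^{-J}$. Fix values $\theta_j$ for which its mean over $m$ is that large, and
apply Proposition~\ref{prop:core} to the channels $W_{\theta_j}$. Neither $\kappa$ nor the lower bound on $\delta$ depends on $n$. For large
$n$ we obtain one $\pi$ with
\[
R_\cS\le I^{(\cS)}(\pi,W_\theta)+3\gamma\qquad\mbox{for all $\cS$ and all }\theta\in\bigcup_{j\in\cJ}\Theta_j.
\]
By \eqref{eq:pos}, $(R-3\gamma)^+\in\cI_\Gamma(\varepsilon+4\eta)$. Let $\gamma\downarrow0$ with $\eta$ fixed. If the partition is finite,
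$w(\cJ)$ takes finitely many values, so for small $\eta$ the bound \eqref{eq:cells} forces $w(\cJ)\ge1-\varepsilon$. In that case
$(R-3\gamma)^+\in\cI_\Gamma(\varepsilon)$ for every $\gamma$.\hfill$\Box$

\subsection{Proof of the direct part}

This is standard universal decoding \cite{CK11}. Let $w\{\theta:R\notin\Lambda(\pi,W_\theta)\}\le\varepsilon'$ and $\gamma>0$. We may assume
that the cost constraints are strict for $\pi$. Indeed, adding a rare value of $T$ with fixed cheap letters multiplies all mutual
informations by one factor close to $1$.

Quantize $Z$ by increasing finite partitions that generate the $\sigma$-field. The mutual informations increase to their unquantized
values. Fix a quantizer that loses at most $\gamma$ in each of them, outside a set of components of weight at most $\gamma$.

Put $R'\equiv(R-3\gamma)^+$ and $M_l\equiv\lceil e^{nR'_l}\rceil$. Call a nonempty $\cS$ active if $R'_l>0$ for all $l\in\cS$. Draw $t^n$
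i.i.d., and draw the words $u_l^n(m_l)$ independently given $t^n$. Encoder $k$ applies $f_k$ letter by letter, and substitutes a fixed
admissible word if the cost is exceeded, which has vanishing probability. The decoder looks for the unique tuple whose joint type
$\hat P$ with the quantized output satisfies
\[
D\Bigl(\hat P_{TUZ}\Bigm\|\hat P_{TU_{\cS^c}Z}\prod_{l\in\cS}P_{U_l|T}\Bigr)\ge R'_\cS+\gamma\qquad\mbox{for all active }\cS.
\]
Outside a set of components of weight at most $\varepsilon'+\gamma$, the left side for the true tuple converges in probability to a limit
of at least $R'_\cS+2\gamma$. A tuple that is wrong exactly on $\cS$ passes with probability at most $(n+1)^{O(1)}e^{-n(R'_\cS+\gamma)}$.
By dominated convergence, $R'$ is achieved with $\limsup\varepsilon_n\le\varepsilon'+\gamma$. A diagonal argument with $\gamma\downarrow0$ and
$\varepsilon'\downarrow\varepsilon$ completes the proof.\hfill$\Box$

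%% ====================================================================
\section{An Interference Channel Without the Strong Converse}\label{sec:ic}

In a two-user interference channel, sender $i$ knows only message $i$, and receiver $i$ decodes only message $i$. Let
$C_\Sigma(\varepsilon)$ be the supremum of $R_1+R_2$ over the $\varepsilon$-capacity region.

\begin{theorem}[Failure with two receivers]\label{thm:ic}
Let $0<\gamma\le\varepsilon\le1/4$. There are an integer $q$ and a stationary memoryless two-user interference channel, with countable
input alphabets and no cost constraint, such that
\begin{equation}\label{eq:ic}
C_\Sigma(0)\le\bigl(2(1-\varepsilon)+6\gamma\bigr)\log q,\qquad C_\Sigma(\varepsilon)\ge(2-4\gamma)\log q.
\end{equation}
Each receiver observes an i.i.d.\ state, independent of the inputs, and one symbol from $\{0,\ldots,q\}$.
\end{theorem}

The output laws at each receiver have densities at most $q+1$ with respect to a fixed probability measure, so they are regular. The
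ratio in \eqref{eq:ic} tends to $1/(1-\varepsilon)$ as $\gamma\downarrow0$, and no larger ratio is possible. Indeed, by Fano's inequality a
code with error probability $\varepsilon$ has mutual information at least $(1-\varepsilon)\log M_i-\log2$ between message $i$ and its
estimate, and independent random outer codes achieve these amounts reliably.

\subsection{The channel}

Choose integers $k\ge1/\gamma$, $D\ge4k/\gamma$ and $g\ge2$ such that $q\equiv g^{k+2}$ satisfies $\log(2D+4)\le\gamma\log q$. Let
$\cA_\nu$, $\nu=1,2,\ldots$, be disjoint sets with $|\cA_\nu|=g^{k\nu}$. For tables $r_1,r_2:\cA_\nu^2\to[1:g^\nu]$ put
\[
F_1(a,b)\equiv(a,r_1(a,b)),\qquad F_2(a,b)\equiv(b,r_2(a,b)).
\]

\begin{lemma}[Random tables]\label{lem:tables}
For all large $\nu$ there are tables $r_1,r_2$ and a set $E_\nu\subseteq\cA_\nu^2$ such that, for $A,A'\subseteq\cA_\nu$:
\begin{itemize}
\item[(a)] $|E_\nu|\ge(1-\varepsilon)|\cA_\nu|^2$;
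\item[(b)] $|E_\nu\cap(A\times A')|\le(1-\varepsilon+\gamma)\nu^4$ if $|A|=|A'|=\nu^2$;
\item[(c)] $|A||A'|-|F_i(A\times A')|\le2k(|A|+|A'|)$ for $i=1,2$ if $|A|,|A'|\le\nu^4$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:tables}. Take $\nu_0$ so large that the lemma holds for $\nu\ge\nu_0$, that $\nu_0^4\ge D$, and that
$\sum_{\nu\ge\nu_0}\nu^{-2}\le\gamma$. Both input alphabets are $\cA\equiv\bigcup_{\nu\ge\nu_0}\cA_\nu$. Put
$E\equiv\bigcup_{\nu\ge\nu_0}E_\nu$.

At each use the channel draws fresh functions $h_1,h_2:\cA\times\mathbb{N}\to[1:q]$ with independent uniform values. On the inputs
$(a,b)$, receiver $i$ observes $Z_i=(h_i,V_i)$, where
\[
V_i\equiv h_i(F_i(a,b))\quad\mbox{if }(a,b)\in E,\qquad V_i\equiv0\quad\mbox{otherwise}.
\]
In words, the interfering letter enters only through a short label $r_i(a,b)$. By (c), the labels merge few pairs in a small rectangle,
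unless one of its sides is very small. By (b), every large rectangle contains a fraction of about $\varepsilon$ or more of useless pairs.

\subsection{Proof of the direct part}

At blocklength $n$, let both message sets be $\cA_n$, and let each sender repeat its message $n$ times. Receiver $i$ looks for the
unique element of $\cA_n\times[1:g^n]$ whose images under its $n$ functions agree with the observed symbols. If $(a,b)\in E_n$, then
$F_i(a,b)$ agrees, and any other element does so with probability $q^{-n}$. Thus
\[
\varepsilon_n\le\varepsilon+2g^{(k+1)n}q^{-n}=\varepsilon+2g^{-n}.
\]
The sum rate is $\frac{2k}{k+2}\log q\ge(2-4\gamma)\log q$.\hfill$\Box$

\subsection{Proof of the converse part}

Let $X^n$ and $Y^n$ be the independent inputs produced by a code. By Fano's inequality it suffices to bound
$\Sigma\equiv I(X^n;Z_1^n)+I(Y^n;Z_2^n)$.

\emph{Step 1 (Three kinds of letters).} Fix a time $t$, and let $P$ be the law of $X_t$. Call $a\in\cA_\nu$ \emph{heavy} if $P(a)>1/D$,
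\emph{light} if $P(a)\le\nu^{-4}$, and \emph{medium} otherwise. There are fewer than $D$ heavy letters, and fewer than $\nu^4$ medium letters
in $\cA_\nu$. List the latter in order of decreasing probability.

Call $(a,b)\in\cA_\nu^2$ \emph{shadowed} if $a$ is medium and $F_2(a',b)=F_2(a,b)$ for an earlier medium letter $a'$. Let $G_{1,t}$ be the
event that $X_t$ is light or $(X_t,Y_t)$ is shadowed. Classify the letters of user~2 by the law of $Y_t$, and define $G_{2,t}$ in the same
way, with the users interchanged. Let $O_t$ be the event $(X_t,Y_t)\in E$.

\emph{Step 2 (Coupling the outputs).} $\Sigma$ depends only on the channels to the two receivers separately, so we may couple $h_1$ with
$h_2$. Given $Y_t=b\in\cA_\nu$, put
\[
h_{1,t}(F_1(a,b))\equiv h_{2,t}(F_2(a,b))\qquad\mbox{for all medium $a\in\cA_\nu$ with $(a,b)$ not shadowed},
\]
and draw the other values of $h_{1,t}$ independently. The copied entries are distinct, so $h_{1,t}$ has the correct law given the inputs.
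The sequence $h_2^n$ is independent of the inputs, and $h_1^n$ is independent of $X^n$ given $(Y^n,h_2^n)$. Hence
\begin{align*}
\Sigma&\le I(X^n;Z_1^nZ_2^n\mid Y^n)+I(Y^n;Z_2^n)=I(X^nY^n;Z_2^n)+I(X^n;Z_1^n\mid Y^nZ_2^n)\\
&\le\sum_t\bigl[H(V_{2,t})+H(V_{1,t}\mid Y_t,h_{1,t},V_{2,t})\bigr].
\end{align*}
The first entropy is at most $\log2+\Pr\{O_t\}\log q$.

For the second, reveal a flag with at most $D+2$ values. It equals $X_t$ if $X_t$ is heavy, and otherwise tells which of $O_t^c$,
$O_t\setminus G_{1,t}$ and $O_t\cap G_{1,t}$ has occurred. In the first case $V_{1,t}$ can be computed from $X_t$, $Y_t$ and $h_{1,t}$. In the
second it is $0$, and in the third it equals $V_{2,t}$. So the second entropy is at most $\log(D+2)+\Pr\{O_t\cap G_{1,t}\}\log q$.

The same argument applies with the users interchanged. The average of the two bounds is
\begin{equation}\label{eq:sato}
\frac{\Sigma}{\log q}\le\sum_t\Bigl[\gamma+\Pr\{O_t\}+\tfrac12\Pr\{O_t\cap G_{1,t}\}+\tfrac12\Pr\{O_t\cap G_{2,t}\}\Bigr].
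\end{equation}
We bound each term, dropping the index $t$.

\emph{Step 3 (Shadowed pairs are rare).} Let $\sigma(b)$ be the probability that $(X,b)$ is shadowed. Let $p_1\ge p_2\ge\cdots$ be the
probabilities of the medium letters of $\cA_\nu$, followed by zeros, and let $A'\subseteq\cA_\nu$ with $|A'|\le D$. If $A$ consists of the
first $j$ medium letters, then $A\times A'$ contains exactly $|A||A'|-|F_2(A\times A')|$ shadowed pairs. By Lemma~\ref{lem:tables}(c),
\[
\sum_{b\in A'}\sigma(b)\le\sum_j(p_j-p_{j+1})\,2k(j+|A'|)\le2k\bigl(P(\cA_\nu)+|A'|/D\bigr).
\]
Summing over $\nu$, the values of $\sigma$ at any $D$ letters add up to at most $4k$. A letter that is not heavy has probability at most
$1/D$. Therefore
\[
\Pr\{(X,Y)\mbox{ is shadowed and $Y$ is not heavy}\}\le4k/D\le\gamma,
\]
and likewise with the users interchanged. Let $G_0$ be the event that both letters are light. On $G_1\cap G_2$ neither letter is heavy,
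so $\Pr\{(G_1\cap G_2)\setminus G_0\}\le2\gamma$.

\emph{Step 4 (Light pairs).} Let $\mu_\nu$ and $\mu'_\nu$ be the probabilities that $X$ and $Y$, respectively, are light letters of $\cA_\nu$.
If both are at least $\nu^{-2}$, the two conditional laws have atoms of at most $\nu^{-2}$. They are then mixtures of uniform laws on
sets of size $\nu^2$, and Lemma~\ref{lem:tables}(b) applies. Otherwise $\mu_\nu\mu'_\nu\le\nu^{-2}$. Summing over $\nu$,
\[
\Pr\{O\cap G_0\}\le(1-\varepsilon+\gamma)\Pr\{G_0\}+\gamma.
\]

\emph{Step 5 (Conclusion).} Since $\frac32\le2(1-\varepsilon)$, each bracket in \eqref{eq:sato} is at most
\[
\gamma+2\Pr\{O\cap G_0\}+\tfrac32\Pr\{G_0^c\}+\tfrac12\Pr\{(G_1\cap G_2)\setminus G_0\}\le2(1-\varepsilon)+6\gamma.
\]
This proves the first inequality in \eqref{eq:ic}.\hfill$\Box$

\begin{remark}[Finite alphabets]\label{rem:finite}
Restrict the inputs to $\cA_n$ and the states to $\cA_n\times[1:g^n]$. The resulting channel is finite, obeys the same converse, and carries
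the above code of blocklength $n$. So finite interference channels admit no strong converse whose remainder depends only on a bound
on the densities. For MACs, \eqref{eq:core} is such a bound.
\end{remark}

%% ====================================================================
\section{Finite-Alphabet Networks and Edge Removal}\label{sec:net}
\subsection{Setting and result}

We use the model of \cite[Sec.~II]{KK19}. There are $d$ nodes with finite alphabets and a stationary memoryless law
$W(y_1,\ldots,y_d\mid x_1,\ldots,x_d)$. Each node has an independent uniform message, demanded by a given set of nodes. Its input at time
$t$ is a function of its message and its earlier outputs.

A \emph{$k$-bit edge} is a coordinator that causally learns all messages and outputs and broadcasts $k$ bits in all. At blocklength $N$,
it has delivered $\lfloor kt/N\rfloor$ bits by time $t$. Let $C(\varepsilon,k)$ be the closure of the set of rates achievable with such an edge
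and error probability at most $\varepsilon$ at all large blocklengths. Put
\[
C\equiv\bigcap_{\varepsilon>0}C(\varepsilon,0),\qquad C^{\rm sc}\equiv\Cl\bigcup_{\varepsilon<1}C(\varepsilon,0),\qquad
C^{\rm edge}\equiv\bigcap_{\varepsilon>0}\Cl\bigcup_{k}C(\varepsilon,k).
\]
By \cite[Sec.~II]{KK19}, the strong converse property is the equality $C^{\rm sc}=C$, and the \emph{very weak edge removal property} is
the equality $C^{\rm edge}=C$.

Say that node $i$ \emph{reaches} node $j$ if $i=j$, or if there is a finite protocol, in which only $i$ is given a bit, such that the law of
the outputs of $j$ depends on that bit. By repetition, the bit can then be conveyed with arbitrarily small error, so the relation is
transitive. Let $\An(j)$ be the set of nodes that reach $j$.

\begin{definition}\label{def:simulable}
The network is \emph{simulable} if there are a finite-valued random variable $\Xi$ and maps $f_j$ such that
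$(f_j(x_{\An(j)},\Xi))_{j=1}^d$ has the law $W(\cdot\mid x)$ for every $x$.
\end{definition}

\begin{proposition}\label{prop:simulable}
A network is simulable in each of the following cases:
\begin{itemize}
\item[(a)] the outputs of the nodes are conditionally independent given the inputs;
\item[(b)] every node with a nontrivial input reaches every node with a nontrivial output;
\item[(c)] of any two nodes with nontrivial outputs, one reaches the other.
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:tables}. Case (b) contains fully connected interference channels and MACs with feedback in which every
input matters. Case (c) contains two-way channels of nonzero capacity and relay channels whose relay reaches the destination. A
nonlocal box shared by two nodes that cannot signal to each other is not simulable.

\begin{theorem}[Removing a fixed error probability]\label{thm:boost}
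For every network and all $\delta,\varepsilon,\gamma\in(0,1)$ there is $k$ such that the following holds for all large $N$. Every code of
blocklength $n=\lfloor N/(1+\gamma)\rfloor$ with probability of correct decoding at least $\delta$ yields a code of blocklength $N$, with the
same message sets and error probability at most $\varepsilon$, that uses an edge of $k\lceil\log N\rceil$ bits. If the network is
simulable, $k$ bits suffice.
\end{theorem}

\begin{corollary}\label{cor:kk}
Every simulable network satisfies $C^{\rm sc}=C^{\rm edge}$. It has the strong converse property if and only if it has the very weak edge
removal property.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:boost} gives $C^{\rm sc}\subseteq C^{\rm edge}$. Conversely, fix the $k$ broadcast bits at the value that contributes most to
correct decoding. The resulting code needs no edge and succeeds with probability at least $(1-\varepsilon)2^{-k}$.
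\end{proof}

In words, a simulable network that violates the strong converse resembles a finite mixture. A bounded number of bits, known to no
single node, separates its $\varepsilon$-capacity regions from reliable communication.

\subsection{Redrawing one block}

We allow common randomness and random choices by the coordinator; both are fixed at the end of the proof. A \emph{transcript} lists the
outputs of all nodes up to some time. If all nodes discard the end of a transcript and resume the code, the continuation has the
original conditional law, because the network is memoryless. A \emph{period} consists of $\ell$ channel uses.

\begin{lemma}\label{lem:redraw}
Given the messages and a transcript, let $P$ be the law of the next block of at most $\ell$ outputs. Let $P'\le GP$ be a probability law
known to the coordinator. There is a constant $c$, depending only on the network, such that:
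\begin{itemize}
\item[(a)] If the network is simulable, the nodes can append a block of law $P'$ in $c$ periods, after one announcement with $T$ possible
values. The failure probability is at most $e^{-T/G}+o(1)$ as $\ell\to\infty$.
\item[(b)] In any network, they can append a block of law $P'$ in an expected number of at most $c(1+\log G)$ periods, with one announcement
of $\ell+1$ possible values after each period.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use common randomness to draw $T$ independent tables, each of $\ell$ copies of $\Xi$. Through the code and the maps $f_j$, each table
determines a block $y$ of law $P$. The coordinator computes it and accepts it with probability $P'(y)/(GP(y))$. It announces the first
accepted table, whose block has law $P'$. No table is accepted with probability $(1-1/G)^T\le e^{-T/G}$.

Each node must now learn its own outputs in this block. For this it suffices that, at each of the $\ell$ steps, every node tells its input
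to all nodes that it reaches. If $i$ reaches $j$, a bounded number of channel uses gives a binary channel of positive capacity from $i$
to $j$. Adding a common random bit at both ends makes it symmetric, and adding noise makes all crossover probabilities equal.

We use the theorem of Rajagopalan and Schulman \cite{RS94}. On a fixed graph with independent binary symmetric channels of positive
capacity in both directions of each edge, every noiseless protocol of $\ell$ rounds can be simulated in $O(\ell)$ rounds, with failure
probability $e^{-\Omega(\ell)}$. Apply it to the classes of mutually reachable nodes, in an order compatible with reachability. When a class
has finished, its nodes send their input sequences, by ordinary block codes, to the later nodes that they reach. The total time is
$O(\ell)$.

(b) Let $p$ be the smallest positive transition probability of $W$, and put $\phi_t\equiv P'(y^t)/P(y^t)$ for prefixes $y^t$ of the block.
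Under $P$ this is a martingale with $\phi_0=1$, $\phi_t\le G$ and $\phi_{t+1}\le\phi_t/p$.

Suppose that a prefix with value $\phi>0$ has been retained, initially the empty one. The nodes run the code to the end of the block.
Let $\tau$ be the first later time with $\phi_\tau\ge2\phi$, or the end of the block if there is none. Then $\phi_\tau\le2\phi/p$. With
probability $p\phi_\tau/(2\phi)$ the coordinator extends the retained prefix up to $\tau$, and otherwise it leaves the prefix unchanged.
It announces the retained length.

By optional stopping, an extension occurs with probability $p/2$. Given that it occurs, the law of the new segment is $P$ weighted by
$\phi_\tau/\phi$, which is its conditional law under $P'$. Each extension completes the block or at least doubles $\phi$, so at most
$1+\log_2G$ extensions are needed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boost}}

Put $\eta\equiv\varepsilon/7$. The constants $J$ and $T$ are chosen in Step~4.

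\emph{Step 1 (Messages).} At least a fraction $\delta/2$ of the message tuples are decoded correctly with probability at least $\delta/2$.
Regard each message set as a cyclic group, and draw $T$ common uniform shifts of the tuple. The coordinator announces a shift that
produces such a tuple. This fails with probability at most $e^{-T\delta/2}$. The code is run on the shifted messages, and the decoders
undo the shift.

Let $P$ be the law of the full transcript for these messages. Let $F$ be the event of correct decoding, so that $P(F)\ge\delta/2$, and put
$Q\equiv P(\cdot\mid F)$. It suffices to produce a transcript of law $Q$.

\emph{Step 2 (Coupling by blocks).} Split $[1:n]$ into $J$ blocks of length at most $\ell\equiv\lceil n/J\rceil$. Let $P_j$ and $Q_j$ be the
conditional laws of block $j$ given the earlier blocks, and let $\tau_j$ be their variational distance. The nodes run block $j$ once. The
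coordinator accepts the result $y$ with probability $\min\{1,Q_j(y)/P_j(y)\}$ and announces its decision. After a rejection, which has
probability $\tau_j$, the block is redrawn from $P'_j\equiv(Q_j-P_j)^+/\tau_j$.

With ideal redrawing, the transcript has law $Q$. By Pinsker's inequality and the chain rule, the expected number of rejections is
\begin{equation}\label{eq:reject}
\E_Q\sum_j\tau_j\le\sqrt{J\,D(Q\|P)/2}\le\sqrt{J\log(2/\delta)}.
\end{equation}

\emph{Step 3 (Bounded likelihood ratios).} Let $\psi_j$ be the $P$-probability of $F$ given the blocks before block $j$, so that
$Q_j\le P_j/\psi_j$. Stopping at the first $j$ with $\psi_j<\eta\delta$ shows that such a $j$ exists with $Q$-probability at most
$\eta\delta/P(F)\le2\eta$. A rejection at a block with $\tau_j<\eta/J$ has probability at most $\eta$. We abort in either case. At every other
rejection,
\[
P'_j\le GP_j,\qquad G\equiv J/(\eta^2\delta),
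\]
and we redraw by Lemma~\ref{lem:redraw}, using part (a) if the network is simulable.

\emph{Step 4 (Time and bits).} By \eqref{eq:reject}, redrawing takes on average at most $c(1+\log G)\sqrt{J\log(2/\delta)}$ periods. Choose $J$
so that this is at most $\eta\gamma J/4$. We abort if more than $\gamma J/4$ periods are needed, which has probability at most $\eta$.
Redrawing then uses at most $\gamma n/2$ channel uses for large $n$. Next choose $T$ with $e^{-T\delta/2}\le\eta$ and $Je^{-T/G}\le\eta$. The total
failure probability is at most $6\eta+o(1)\le\varepsilon$.

There are at most $3J$ announcements, each of at most $b$ bits. Here $b=O(1)$ in the simulable case and $b=O(\log N)$ in general. With an
edge of $k'\ge36J(b+1)/\gamma$ bits, the nodes wait at most $(b+1)N/k'+O(1)$ channel uses for each announcement. The total waiting time is
at most $\gamma N/12+O(1)\le\gamma n/2$. So the protocol fits into $(1+\gamma)n\le N$ channel uses. Finally, fix the auxiliary randomness at a
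value for which the error probability is at most $\varepsilon$.\hfill$\Box$

%% ====================================================================
\section{Concluding Remarks}\label{sec:conc}

With one receiver that decodes everything, memorylessness and a moment condition imply the strong converse, and the outage
formula with a common input is exact for tame mixtures. With two receivers, the same assumptions allow the $\varepsilon$-capacity to depend
on $\varepsilon$. In particular, the outage region need not be an outer bound for a mixed interference channel, even with a single
component.

We leave two problems open. The first is the strong converse for finite-alphabet interference channels; by Remark~\ref{rem:finite}, a proof
would have to depend on the sizes of the alphabets. The second is whether the factor $\log N$ in Theorem~\ref{thm:boost} can be removed for
networks that are not simulable. It is spent only on naming the time to which the nodes return.

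%% ====================================================================
\appendices

\section{Proofs of the Two Tools}\label{app:tools}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Let $\Pi_l$ be the product of $\lambda(m(u))$ over $u\in[1:s]^l\times\{1\}^{L-l}$. Given all samples other than $m_{l,1},\ldots,m_{l,s}$, it is
a product of $s$ i.i.d.\ factors, the first of which is $\Pi_{l-1}$. Jensen's inequality gives $\E\Pi_l\ge(\E\Pi_{l-1})^s$, and
$\E\Pi_0=\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loo}]
Put $\xi\equiv1-e^{-\eta}$ and $b\equiv B(\eta)+\log(1/\xi)$. Fix $u$, and write $P\equiv W(\cdot\mid x(u))$, $Q'\equiv Q_{u,\cS}$ and
$c\equiv c(x(u))$. Let $\bar P$ be the law of $Z$ given $U_{\cS^c}=u_{\cS^c}$. It suffices to show that
\begin{equation}\label{eq:perletter}
D_{1+\beta}(P\|Q')\le D(P\|\bar P)+3\eta(1+c),
\end{equation}
and to average over $u$. We take $\beta\le\alpha/2$. Since $Q'\ge\xi Q$, we have $D_{1+\alpha}(P\|Q')\le b+\eta c$, which gives
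\eqref{eq:perletter} if $\eta c\ge b$. So we may assume that $D_{1+\alpha}(P\|Q')$ and $D_{1+\alpha}(P\|Q)$ are both at most $2b$.

\emph{Choice of $\beta$.} The variable $\iota\equiv\log(dP/dQ')$ satisfies $\E_Pe^{\alpha\iota}\le e^{2b}$ and $\E_Pe^{-\alpha\iota}\le1$. From
$e^y\le1+y+\frac12y^2e^{|y|}$ and $\frac12\iota^2\le4\alpha^{-2}e^{\alpha|\iota|/2}$ we get
\[
D_{1+\beta}(P\|Q')\le D(P\|Q')+4\beta\alpha^{-2}(1+e^{2b}).
\]
Choose $\beta$ so that the last term is at most $\eta$.

\emph{Choice of $s$.} Let $p,\bar p,q'$ be the densities of $P,\bar P,Q'$ with respect to $Q$. Let $\rho$ be the contribution to $\bar p$ of the
points $v$ with $v_l=u_l$ for some $l\in\cS$. Then $\int\rho\,dQ\le L/s$ and $\bar p\le e^\eta q'+\rho\le e^\eta q'(1+\rho/\xi)$. Put
$a\equiv1+1/\alpha$. By $\log(1+y)\le ay^{1/a}$ and H\"older's inequality,
\[
D(P\|Q')-D(P\|\bar P)=\int p\log\frac{\bar p}{q'}\,dQ\le\eta+a\|p\|_{1+\alpha}\Bigl(\frac L{s\xi}\Bigr)^{1/a}.
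\]
Since $\|p\|_{1+\alpha}\le e^{2b}$, this is at most $2\eta$ for large $s$, and \eqref{eq:perletter} follows.
\end{proof}

\section{Proofs of Lemma~\ref{lem:tables} and Proposition~\ref{prop:simulable}}\label{app:tables}

\begin{proof}[Proof of Lemma~\ref{lem:tables}]
Put $N\equiv g^{k\nu}$. Include each pair in $E_\nu$ independently with probability $1-\varepsilon+\gamma/2$. By Hoeffding's inequality,
(a) fails with probability at most $e^{-\gamma^2N^2/2}$, and (b) with probability at most $N^{2\nu^2}e^{-\gamma^2\nu^4/2}$. Both tend to zero.

Choose the entries of $r_1$ and $r_2$ independently and uniformly. For fixed nonempty $A,A'$ as in (c), reveal the at most $\nu^8$ values of
$F_i$ on $A\times A'$ one at a time. Each repeats an earlier value with conditional probability at most $\nu^4g^{-\nu}$. The probability of at
least $j$ repetitions is thus at most $(\nu^{12}g^{-\nu})^j\le g^{-3\nu j/4}$ for large $\nu$. For $j=2k(|A|+|A'|)$ this is
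$N^{-3(|A|+|A'|)/2}$. By the union bound, (c) fails with probability at most $2\sum_{i,i'\ge1}N^{-(i+i')/2}\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simulable}]
Every finite channel is a function of its input and an independent finite-valued variable. This gives (b). In case (a), the law of
$Y_j$ depends on $x_i$ only if $i$ reaches $j$, and we represent the outputs separately.

In case (c), order the nodes with nontrivial outputs as $j_1,j_2,\ldots$ so that each reaches the later ones. The joint law of
$(Y_{j_1},\ldots,Y_{j_r})$ depends only on $x_{\An(j_r)}$. Indeed, if it changes with $x_i$, these nodes can forward their outputs to $j_r$
with arbitrarily small error, so $i$ reaches $j_r$. Generate the outputs successively from their conditional laws. Since the sets
$\An(j_r)$ increase with $r$, the output $Y_{j_r}$ is a function of $x_{\An(j_r)}$ and the noise.
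\end{proof}

\end{document}
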